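\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qn}[thm]{Question}

\newcommand\ab[1]{\lvert#1\rvert}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\title{Ramsey numbers of bipartite graphs: vertex deletion and density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon, Fox, and Sudakov conjectured that removing one vertex from a graph changes its Ramsey number by a bounded factor. Wigderson found counterexamples, which rely on having large chromatic number. We show that the conjecture fails already for bipartite graphs, even when the remaining graph is connected.

The reason is that Ramsey numbers of bipartite graphs are not governed by density. For all $q$, $L$, and $\varepsilon>0$, we construct a connected bipartite graph on $n$ vertices whose $q$-color Ramsey number is $O_q(n)$, but which is absent from some graph with $Ln$ vertices and edge density at least $1-\varepsilon$. Both results come from a construction of bounded-degree expanders with very small Ramsey numbers.
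\end{abstract}

\section{Introduction}

For a graph $G$, let $r(G;q)$ be the least $N$ such that a monochromatic copy of $G$ appears however the edges of $K_N$ are colored with $q$ colors, and let $r(G)=r(G;2)$. In their work on Ramsey numbers of random graphs, Conlon, Fox, and Sudakov proposed that no single vertex has much influence on $r(G)$.

\begin{conj}[\cite{CFS}]\label{conj:cfs}
The ratio $r(G)/r(G-v)$ is bounded over all graphs $G$ and all vertices $v$ of $G$.
\end{conj}

They proved this for graphs whose edge density is bounded away from zero. Wigderson \cite{W} showed that it is false in general. In his example, $G-v$ is an $n$-vertex graph made of a clique of order $\Theta(\log n)$ and isolated vertices, and $v$ is adjacent to everything. Then $r(G-v)=n$, while the Tur\'an coloring gives $r(G)>(\chi(G)-1)n$. This argument needs $G$ to have large chromatic number and $G-v$ to have many components, and Wigderson conjectured \cite[Conjecture 6.2]{W} that there are also examples with $G-v$ connected. Related later work includes a study of vertex deletion for chromatic Ramsey numbers \cite{AGL}, and the bounds of Dragani\'c and Sudakov \cite{DS} for unbalanced colorings.

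Our first result shows that chromatic number is not the real obstruction: Conjecture \ref{conj:cfs} fails for bipartite graphs. It also proves Wigderson's conjecture, and shows that adding one vertex can have more effect than adding any fixed number of colors.

\begin{thm}\label{thm:main}
Fix $q\geq 2$ and $L\geq 1$. For all sufficiently large $n$, there are an $(n+1)$-vertex bipartite graph $G$ and a vertex $v$ such that $H=G-v$ is connected and
\[
 r(G)>Ln, \qquad\text{whereas}\qquad r(H;q)\leq 2\cdot 16^q\, n.
\]
\end{thm}

By \cite[Proposition 1.4]{W}, it follows that in every two-coloring of $K_{r(G)-1}$ with no monochromatic $G$, one color has density $1-O(1/L)$. This runs against the usual picture of bipartite Ramsey numbers, in which one looks for the graph in the densest color.

To make that picture precise, let $\tau(H;\rho)$ be the least $N$ such that $H$ is contained in every graph with at least $N$ vertices and edge density at least $\rho$. Clearly $r(H;q)\leq\tau(H;1/q)$, and this inequality is the standard route to upper bounds for bipartite $H$; see e.g.\ \cite{C,FS,L,T}. The recent proof that hypercubes have linear Ramsey numbers \cite{O} does use both colors. However, we know of no earlier example showing that $\tau(H;1/2)$ can exceed $r(H)$ by an unbounded factor. We prove that it can, and that this remains true with many colors and with density close to $1$. All logarithms in this paper are to base $2$.

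\begin{thm}\label{thm:density}
Fix $q\geq 2$ and $\varepsilon\in(0,1)$, and let $C=5^{q+1}$.
\begin{enumerate}
\item[(a)] For every $L$ and all sufficiently large $n$, there is a connected $n$-vertex bipartite graph $H$ with $r(H;q)\leq 2\cdot16^q\,n$ and $\tau(H;1-\varepsilon)>Ln$.
\item[(b)] For all sufficiently large $\Delta$, there are infinitely many connected bipartite graphs $F$ of maximum degree at most $\Delta$ with
\[
 r(F;q)\leq 2^{(\log\Delta)^{C}}\ab{V(F)}\qquad\text{and}\qquad \tau(F;1-\varepsilon)\geq 2^{\varepsilon\Delta^{1/5}/200}\ab{V(F)}.
\]
\end{enumerate}
\end{thm}

In a bipartite graph with parts $U,V$, a \emph{$\beta$-hole} is a pair of sets $S\subseteq U$, $T\subseteq V$ with $\ab S\geq\beta\ab U$, $\ab T\geq\beta\ab V$, and no edges between them. Having no $\beta$-hole is a strong expansion property, and it forces $\tau$ to be exponential in $1/\beta$ times the number of vertices. One might expect the same of the Ramsey number. Indeed, Graham, R\"odl, and Ruci\'nski \cite{GRR} used random bipartite graphs of maximum degree $\Delta$ to obtain Ramsey numbers as large as $2^{\Omega(\Delta)}n$. Our main construction shows that expanders can do far better.

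\begin{thm}\label{thm:expander}
For all $q\geq2$ and $\beta\in(0,\frac14]$, there is an integer $K\leq 2^{(\log(1/\beta))^{C}}$, where $C=5^{q+1}$, such that the following holds for all sufficiently large $m$. There is a connected bipartite graph $F$, each of whose parts has between $m$ and $2m$ vertices, such that
\begin{enumerate}
\item[(a)] $F$ has no $\beta$-hole and has maximum degree at most $2^{12}\beta^{-5}$, and
\item[(b)] every $q$-coloring of the edges of $K_{Km,Km}$ contains a monochromatic copy of $F$, with the first part of $F$ in the first part of $K_{Km,Km}$.
\end{enumerate}
\end{thm}

We build $F$ to fit all colorings at once. From every possible reduced coloring given by the regularity lemma, we select a well-connected monochromatic piece, and we let $F$ be a sparse random subgraph of a blow-up of the tensor product of all these pieces. Taking a product over all colorings is an idea from the study of chromatic Ramsey numbers \cite{BEL,Z}, and the sparsification is in the spirit of Ne\v set\v ril and R\"odl \cite{NR}. The difficulty here is a circular dependence. The number of factors depends on the regularity parameter, which depends on the degree of $F$, which depends on how well the product expands. We break the circle with a notion of expansion that loses nothing under products, and that can be found cheaply in one color of any coloring.

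Finally, we complement Theorem \ref{thm:main} by showing that every bipartite counterexample has nearly linear Ramsey number.

\begin{prop}\label{prop:upper}
Suppose that $H=G-v$ is bipartite and has $n$ vertices and at least one edge. If $r(G)\geq n^{1+\delta}$ with $\delta\in(0,1]$, then $r(G)\leq 3600\,\delta^{-2}\,r(H)$. In all cases, $r(G)=O(\log n)\cdot r(H)$.
\end{prop}

In Section \ref{sec:deduce} we deduce Theorems \ref{thm:main} and \ref{thm:density} from Theorem \ref{thm:expander}. Section \ref{sec:mixing} develops the notion of expansion, and Section \ref{sec:expander} uses it to prove Theorem \ref{thm:expander}. Proposition \ref{prop:upper} is proved in Section \ref{sec:upper}, and Section \ref{sec:conclusion} contains some open problems.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:density}}\label{sec:deduce}

We need two lemmas, whose proofs are at the end of the section. The first provides very dense graphs in which every large subgraph has a hole.

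\begin{lem}\label{lem:host}
Let $k\geq2$ and $t\geq1$ be integers, and let $N$ be a positive multiple of $k^t$. There is an $N$-vertex graph $\Gamma$ with minimum degree at least $(1-t/k)N$, such that every bipartite subgraph of $\Gamma$ with both parts of size at least $2^{-t/16}N$ has a $\frac1{2k}$-hole.
\end{lem}

The second allows us to add vertices to a graph while keeping it connected.

\begin{lem}\label{lem:paths}
Let $M=16^qn$. In every $q$-coloring of $K_{M,M}$, there are $n$-element subsets $X$ and $Y$ of the first and second parts with the following property. For each color appearing between $X$ and $Y$, every vertex of $X$ starts a path of that color with $n$ further vertices, all outside $X\cup Y$.
\end{lem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:density}(a)]
Let $k$ be a large integer, and let $K$ be given by Theorem \ref{thm:expander} for $\beta=1/(2k)$. We may assume that $K\geq4$. Set $t=\lceil16\log(4LK)\rceil$. As $t$ is at most polylogarithmic in $k$, we can fix $k$ so that $k>4Lt$.

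Given a large $n$, let $m=\lfloor n/K\rfloor$, and let $F$ be the graph from Theorem \ref{thm:expander}. Form the connected $n$-vertex bipartite graph $H$ by attaching a pendant path to a vertex in the first part of $F$. Form $G$ by adding a vertex $v$ adjacent to the whole of the larger part of $H$. Then $G$ is bipartite, and $v$ has degree at least $n/2$.

Consider a $q$-coloring of $K_{M,M}$ with $M=16^qn$, and take $X,Y$ from Lemma \ref{lem:paths}. Since $n\geq Km$, there is a monochromatic copy of $F$ between $X$ and $Y$ with its first part in $X$. By the lemma, it extends to a monochromatic copy of $H$. Hence $r(H;q)\leq2\cdot16^qn$.

Now let $N$ be a multiple of $k^t$ with $Ln\leq N\leq2Ln$, and let $\Gamma$ be the graph from Lemma \ref{lem:host}. We have $N\leq4LKm\leq2^{t/16}m$, and $F$ has no $\frac1{2k}$-hole, so $\Gamma$ contains no copy of $F$. The complement of $\Gamma$ has maximum degree less than $tN/k<n/2$, so it contains no copy of $G$. Therefore $r(G)>N\geq Ln$.

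For Theorem \ref{thm:density}(a) we may assume that $L\geq1/\varepsilon$. Then $\Gamma$ has density at least $1-t/k\geq1-\varepsilon$, and it contains no copy of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}(b)]
Let $k=\lfloor\Delta^{1/5}/11\rfloor$ and $t=\lfloor\varepsilon k\rfloor$. Take $F$ from Theorem \ref{thm:expander}, with $\beta=1/(2k)$ and $m$ large. Its maximum degree is at most $2^{17}k^5\leq\Delta$, and $r(F;q)\leq2Km\leq 2^{(\log\Delta)^C}\ab{V(F)}$. Let $N$ be the largest multiple of $k^t$ not exceeding $2^{t/16}m$. By Lemma \ref{lem:host},
\[
 \tau(F;1-\varepsilon)>N\geq 2^{t/16-3}\ab{V(F)}\geq 2^{\varepsilon\Delta^{1/5}/200}\ab{V(F)},
\]
provided that $\Delta$ is large in terms of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:host}]
Label $N$ vertices with vectors in $[k]^t$, using each vector equally often. Join two vertices if their labels differ in every coordinate. The bound on the minimum degree is immediate.

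Let $U,V$ be sets of size at least $2^{-t/16}N$, and let $x,y$ be the labels of uniformly random vertices of $U$ and $V$. Each takes every value with probability at most $2^{t/16}k^{-t}$, and so has entropy at least $t\log k-t/16$. By subadditivity of entropy, there is a coordinate $i$ such that both $x_i$ and $y_i$ have entropy at least $\log k-1/8$. By Pinsker's inequality, each of $x_i,y_i$ is within total variation distance $\sqrt{(\ln2)/16}<1/4$ of uniform. So for each of them, fewer than $k/2$ values have probability below $1/(2k)$. Thus some value has probability at least $1/(2k)$ for both. The vertices of $U$ and of $V$ with this value in coordinate $i$ form a $\frac1{2k}$-hole.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:paths}]
We use a standard fact (see e.g.\ \cite{DP}): if a bipartite graph with parts $A,B$ of size $b$ has no path on $n+1$ vertices, then there are subsets of $A$ and $B$, each of size at least $b/2-n/4$, with no edges between them. To see this, run depth-first search until the set $S$ of finished vertices and the set $T$ of unvisited vertices have equal size. No edge joins $S$ to $T$. The other vertices form a path of even order at most $n$, which meets $A$ and $B$ equally. Hence $\ab S\geq b-n/2$, $\ab{S\cap A}=\ab{T\cap B}$, and $\ab{S\cap B}=\ab{T\cap A}$, and the fact follows.

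Start with $X,Y$ equal to the two parts of $K_{M,M}$. For each color $i$ in turn, we shrink $X$ and $Y$ by a factor of $16$, so that either color $i$ disappears between them or the required paths of color $i$ exist. Both outcomes persist under further shrinking.

Suppose that $\ab X=\ab Y=16a$, where $a\geq n$. Split these sets into halves $X_1,X_2$ and $Y_1,Y_2$. Let $P$ be the set of vertices of $Y_2$ that start an $n$-vertex path of color $i$ inside $X_2\cup Y_2$.

If $\ab P<4a$, then color $i$ has no path on $n+1$ vertices between $X_2$ and $Y_2\setminus P$. The fact, with $b=4a$, gives two sets of size $a$ with no edge of color $i$ between them.

Now let $\ab P\geq4a$. If $a$ vertices of $X_1$ each send an edge of color $i$ to $P$, we keep them and any $a$ vertices of $Y_1$, and the required paths exist. Otherwise, we keep $a$ vertices of $X_1$ that send no such edge, together with $a$ vertices of $P$, and color $i$ disappears.
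\end{proof}

\section{Mixing distributions}\label{sec:mixing}

Let $X,Y$ be finite sets, let $\pi$ be a probability distribution on $X\times Y$, and let $(x,y)$ be sampled from $\pi$. We regard functions $f$ on $X$ and $g$ on $Y$ as the random variables $f(x)$ and $g(y)$. For $A\subseteq X$ and $B\subseteq Y$, we write $\pi(A)$ and $\pi(B)$ for the marginal probabilities. We call $\pi$ \emph{$\theta$-mixing} if all $f:X\to[0,1]$ and $g:Y\to[0,1]$ satisfy
\begin{equation}\label{eq:mixing}
 \E[f^2g^2]\geq(\E f)^2(\E g)^2-\theta(\Var f+\Var g).
\end{equation}
Since the variances are at most $1/4$, a $\delta^4$-mixing distribution satisfies
\begin{equation}\label{eq:noholes}
 \E[fg]\geq\delta^4/2\qquad\text{whenever }\E f,\E g\geq\delta.
\end{equation}

When $\theta=0$, inequality \eqref{eq:mixing} is a reverse hypercontractive inequality of the type studied by Mossel, Oleszkiewicz, and Sen \cite{MOS}. In that form it forces the support of $\pi$ to be complete bipartite, which is too much to ask of a color class. The error term allows non-edges, and because it is a variance, it does not accumulate under products.

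\begin{prop}\label{prop:product}
If $\pi_i$ is a $\theta$-mixing distribution on $X_i\times Y_i$ for each $i$ in a finite set, then the product of the $\pi_i$ is a $\theta$-mixing distribution on $(\prod_iX_i)\times(\prod_iY_i)$.
\end{prop}

\begin{proof}
It suffices to treat two factors. Let $\bar f=\E[f\mid x_1]$ and $\bar g=\E[g\mid y_1]$. Applying \eqref{eq:mixing} to $\pi_2$ gives
\[
 \E[f^2g^2\mid x_1,y_1]\geq\bar f^2\bar g^2-\theta\big(\Var(f\mid x_1)+\Var(g\mid y_1)\big).
\]
Take expectations and apply \eqref{eq:mixing} to $\pi_1$ and $\bar f,\bar g$. The result follows from the identity $\Var f=\Var\bar f+\E\Var(f\mid x_1)$ and its analogue for $g$.
\end{proof}

The goal of the rest of this section is to find a well-spread mixing distribution in one color of any coloring. This is where we use that the colors together cover almost all pairs, rather than that one of them is dense.

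\begin{prop}\label{prop:ramsey}
Let $0<\theta\leq2^{-16}$ and $R_q=2^{(\log(1/\theta))^{5^q}}$. Let $X,Y$ be nonempty finite sets, and suppose that all but at most a $1/R_q$ fraction of the pairs in $X\times Y$ are colored with $q$ colors. Then there is a $\theta$-mixing distribution $\pi$, uniform on a set of pairs of one color, with $\pi(x)\leq R_q/\ab X$ and $\pi(y)\leq R_q/\ab Y$ for all $x\in X$ and $y\in Y$.
\end{prop}

We begin with a sufficient condition for mixing.

\begin{lem}\label{lem:criterion}
Let $D\geq1$ and $\gamma\in(0,1)$. Suppose that for all $A\subseteq X$ and $B\subseteq Y$,
\begin{enumerate}
\item[(i)] $\pi(A\times B)\leq D\pi(A)\pi(B)$, and
\item[(ii)] $\pi(A\times B)\geq\frac12\pi(A)\pi(B)$ if $\pi(A),\pi(B)\geq\gamma$.
\end{enumerate}
Then $\pi$ is $64D\sqrt\gamma$-mixing.
\end{lem}

\begin{proof}
Write $w(a)=\min\{a,1-a\}$ and $w_\gamma(a)=\min\{w(a),\gamma\}$. We claim that if $a=\pi(A)$ and $b=\pi(B)$, then
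\begin{equation}\label{eq:sets}
 \pi(A\times B)\geq\tfrac12ab+\tfrac12\max\{a+b-1,0\}-D\big(w_\gamma(a)w(b)+w(a)w_\gamma(b)\big).
\end{equation}
Indeed, the covariance $c=\pi(A\times B)-ab$ only changes sign when $A$ or $B$ is replaced by its complement. If $w(a),w(b)\geq\gamma$, then (ii), applied to $A,B$ and to their complements, gives $c\geq-\frac12\min\{ab,(1-a)(1-b)\}$. This is \eqref{eq:sets} without the last term. Otherwise, apply (i) to the less likely of $A$ and its complement, and the less likely of $B$ and its complement. This gives $\ab c\leq Dw(a)w(b)$, and \eqref{eq:sets} follows because $ab\geq\max\{a+b-1,0\}$.

Now let $f,g$ take values in $[0,1]$, with means $\mu,\nu$ and standard deviations $\sigma_f,\sigma_g$. Put $a_s=\Prob(f>s)$ and $b_t=\Prob(g>t)$. Let $(f_*,g_*)$ be the oppositely ordered coupling of the laws of $f$ and $g$, so that $\Prob(f_*>s,\,g_*>t)=\max\{a_s+b_t-1,0\}$. Apply \eqref{eq:sets} to the sets $\{f>s\}$ and $\{g>t\}$, multiply by $4st$, and integrate over $s,t\in[0,1]$. We obtain
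\begin{equation}\label{eq:integrated}
 \E[f^2g^2]\geq\tfrac12\E[f^2]\,\E[g^2]+\tfrac12\E[f_*^2g_*^2]-4D\int_0^1\!\!\int_0^1\big(w_\gamma(a_s)w(b_t)+w(a_s)w_\gamma(b_t)\big)\,ds\,dt.
\end{equation}
For the first two terms, we have
\begin{align*}
 \E[f^2]\,\E[g^2]&=(\mu^2+\sigma_f^2)(\nu^2+\sigma_g^2)\geq\mu^2\nu^2+2\mu\nu\sigma_f\sigma_g,\\
 \E[f_*^2g_*^2]&\geq2\mu\nu\,\E[f_*g_*]-\mu^2\nu^2\geq\mu^2\nu^2-2\mu\nu\sigma_f\sigma_g,
\end{align*}
where the last step is Cauchy--Schwarz. So these terms contribute at least $\mu^2\nu^2$ to \eqref{eq:integrated}.

By Chebyshev's inequality, $w(a_s)\leq\sigma_f^2/(s-\mu)^2$. Therefore
\[
 \int_0^1w_\gamma(a_s)\,ds\leq\int_{-\infty}^\infty\min\{\sigma_f^2/z^2,\gamma\}\,dz=4\sigma_f\sqrt\gamma.
\]
The same calculation with $1$ in place of $\gamma$ gives $\int_0^1w(a_s)\,ds\leq4\sigma_f$, and the corresponding bounds hold for $g$. Hence the term subtracted in \eqref{eq:integrated} is at most $128D\sqrt\gamma\,\sigma_f\sigma_g\leq64D\sqrt\gamma(\sigma_f^2+\sigma_g^2)$.
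\end{proof}

Next we show that a single color either supports a mixing distribution or can be made very sparse. Let $d(A,B)$ denote the edge density between $A$ and $B$.

\begin{lem}\label{lem:dichotomy}
Let $0<p\leq2^{-16}$ and $\alpha=2^{-200\log^2(1/p)}$. In every bipartite graph with nonempty parts $X,Y$, there are $X'\subseteq X$ and $Y'\subseteq Y$ with $\ab{X'}\ab{Y'}\geq\alpha\ab X\ab Y$ such that one of the following holds.
\begin{enumerate}
\item[(a)] $d(X',Y')\leq p$.
\item[(b)] There is a $p$-mixing distribution $\pi$, uniform on a set of edges between $X'$ and $Y'$, with $\pi(x)\leq2/\ab{X'}$ and $\pi(y)\leq2/\ab{Y'}$ for all $x\in X'$ and $y\in Y'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma=p^5$ and $\kappa=1/(100\log(1/p))$. Choose nonempty $X',Y'$ to minimize
\[
 \big(d(X',Y')+p/100\big)\big(\ab{X'}\ab{Y'}\big)^{-\kappa}.
\]
Comparison with $(X,Y)$ shows that $\ab{X'}\ab{Y'}/(\ab X\ab Y)\geq(p/200)^{1/\kappa}\geq p^{2/\kappa}=\alpha$. Let $\rho=d(X',Y')$. We assume that $\rho>p$ and prove (b). Put $\rho'=\rho+p/100\leq1.01\rho$.

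For a subset $A$ of $X'$ or of $Y'$, let $u(A)$ be its size divided by $\ab{X'}$ or $\ab{Y'}$, respectively. Since $\gamma^{2\kappa}=2^{-1/10}>0.93$, minimality implies that
\begin{equation}\label{eq:lower}
 d(A,B)\geq0.93\rho'-p/100\geq0.9\rho\qquad\text{whenever }u(A),u(B)\geq\gamma.
\end{equation}

Minimality also bounds the degrees. For $x\in X'$, call $\rho_x=d(\{x\},Y')$ its relative degree. If $z=\ab{X'}\geq2$, then comparison with $(X'\setminus\{x\},Y')$ gives
\[
 \frac{z\rho'-(\rho_x+p/100)}{z-1}\geq\rho'\Big(1-\frac1z\Big)^\kappa.
\]
By Bernoulli's inequality, $\rho_x\leq z\rho'\big(1-(1-1/z)^{1+\kappa}\big)\leq(1+\kappa)\rho'\leq1.1\rho$. The bound $\rho_x\leq1.1\rho$ is trivial if $z=1$, and by symmetry it also holds for the vertices of $Y'$.

Delete, simultaneously, all vertices of relative degree below $0.9\rho$. By \eqref{eq:lower}, these are less than a $\gamma$ fraction of each side. We continue to normalize by $\ab{X'}$ and $\ab{Y'}$. Each remaining vertex now has relative degree between $0.9\rho-\gamma\geq0.8\rho$ and $1.1\rho$. The number of remaining edges is between $0.99\rho\ab{X'}\ab{Y'}$ and $\rho\ab{X'}\ab{Y'}$. Let $\pi$ be uniform on these edges. Then every set $A$ of remaining vertices on one side satisfies
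\[
 0.8\,u(A)\leq\pi(A)\leq1.12\,u(A),
\]
which gives the required bounds on the marginals.

For sets $A,B$ of remaining vertices on the two sides, we have
\[
 \pi(A\times B)\leq\frac{u(A)u(B)}{0.99\rho}\leq\frac2p\,\pi(A)\pi(B).
\]
If $\pi(A),\pi(B)\geq2\gamma$, then \eqref{eq:lower} applies and gives $\pi(A\times B)\geq0.9\,u(A)u(B)\geq\frac12\pi(A)\pi(B)$. Since $64(2/p)\sqrt{2p^5}\leq p$, Lemma \ref{lem:criterion} shows that $\pi$ is $p$-mixing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ramsey}]
We use induction on $q$. The case $q=0$ is vacuous, as $R_0>1$. For $q\geq1$, apply Lemma \ref{lem:dichotomy} to color $q$, with $p=1/(2R_{q-1})\leq\theta$. Since $\log R_q=(\log R_{q-1})^5$ and $\log R_{q-1}\geq16$, we have $R_q\geq2R_{q-1}/\alpha$. Note also that $\ab{X'}\geq\alpha\ab X$ and $\ab{Y'}\geq\alpha\ab Y$.

In case (b) we are done. In case (a), erase color $q$. The fraction of uncolored pairs in $X'\times Y'$ is then at most $p+1/(\alpha R_q)\leq1/R_{q-1}$. The induction hypothesis, applied to $X'\times Y'$, gives the required distribution.
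\end{proof}

\section{Proof of Theorem \ref{thm:expander}}\label{sec:expander}

Recall that a pair $(X,Y)$ is \emph{$\eta$-regular} if $\ab{d(A,B)-d(X,Y)}\leq\eta$ for all $A\subseteq X$ and $B\subseteq Y$ with $\ab A\geq\eta\ab X$ and $\ab B\geq\eta\ab Y$. We use the following standard multicolor bipartite form of Szemer\'edi's regularity lemma (see \cite{KS}).

\begin{lem}\label{lem:regularity}
For all $q$ and $\eta>0$, there is an $\ell_0$ such that the following holds for every $q$-coloring of $K_{M,M}$ with $M$ sufficiently large. For some $\ell\leq\ell_0$, there are disjoint subsets $X_1,\dots,X_\ell$ of the first part and $Y_1,\dots,Y_\ell$ of the second part, all of the same size $s\geq M/(2\ell)$, such that all but at most $\eta\ell^2$ of the pairs $(X_i,Y_j)$ are $\eta$-regular in every color.
\end{lem}

The usual greedy embedding lemma fills only a $2^{-\Theta(\Delta)}$ fraction of each cluster, which would cancel our gain. We need to fill a constant fraction, with $\eta$ independent of the number of clusters. This is a weak form of the blow-up lemma \cite{KSS}; see \cite{ABHKP} for much stronger statements with this order of quantifiers. We include a short proof.

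\begin{lem}\label{lem:embed}
For all positive integers $q$ and $\Delta$, there is an $\eta>0$ with the following property. Let $X_1,\dots,X_\ell,Y_1,\dots,Y_\ell$ be disjoint sets of size $s>\log\ell$ in a graph $\Gamma$. Let $F$ be a bipartite graph with parts $U,V$ and maximum degree at most $\Delta$. Suppose that $h:U\cup V\to[\ell]$ takes each value at most $s/4$ times on each part, and that $(X_{h(u)},Y_{h(v)})$ is $\eta$-regular of density at least $1/q$ for every edge $uv$ with $u\in U$. Then $\Gamma$ contains a copy of $F$ with $U$ in $\bigcup_iX_i$ and $V$ in $\bigcup_jY_j$.
\end{lem}

\begin{proof}
Let $c=1/(2q)$. Choose $\eta\leq\min\{c^\Delta/2,1/(4\Delta)\}$ so that $(2\Delta\eta)^{c^\Delta/\Delta^2}\leq1/8$. Call a vertex \emph{poor} for a set $W$ if it has fewer than $c\ab W$ neighbors in $W$. If $(X_i,Y_j)$ is $\eta$-regular of density at least $1/q$, and $W\subseteq Y_j$ has size at least $\eta s$, then at most $\eta s$ vertices of $X_i$ are poor for $W$.

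We embed the vertices of $U$ one at a time. For $v\in V$, let $C_v$ be the set of vertices of $Y_{h(v)}$ adjacent to the images of all neighbors of $v$ embedded so far. Map $u$ to a uniformly random unused vertex of $X_{h(u)}$ that is not poor for any $C_v$ with $uv\in E(F)$. This rule keeps $\ab{C_v}\geq c^\Delta s$ throughout. So there are always at least $s-s/4-\Delta\eta s\geq s/2$ choices.

It remains to find distinct representatives for the final sets $C_v$. If there are none, Hall's theorem gives an index $j$ and a set $S\subseteq V\cap h^{-1}(j)$ with $\ab{\bigcup_{v\in S}C_v}<\ab S$. Then $\ab S>c^\Delta s$, and some set $W\subseteq Y_j$ of size at least $s/2$ is disjoint from $C_v$ for all $v\in S$.

Fix $j$ and sets $S,W$ of these sizes; we bound the probability of this event. Greedily choose $S'\subseteq S$ of size at least $\ab S/\Delta^2$ whose members have disjoint neighborhoods. If $C_v\cap W$ ends up empty, then some neighbor of $v$ was mapped to a vertex that was poor for the current set $C_v\cap W$. The first time this happened, that set had size at least $c^\Delta s/2\geq\eta s$. For a specified neighbor of $v$, such a step has probability at most $2\eta$, conditional on all earlier choices. The members of $S'$ involve distinct steps, so the probability that all of them miss $W$ is at most
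\[
 (2\Delta\eta)^{\ab{S'}}\leq8^{-s}.
\]
There are at most $\ell4^s<8^s$ choices of $(j,S,W)$. So with positive probability the embedding can be completed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expander}]
Let $\delta=\beta/4$, $\theta=\delta^4\leq2^{-16}$, and $\Delta=\lfloor4\delta^{-5}\rfloor\leq2^{12}\beta^{-5}$. Let $R=R_q$ be as in Proposition \ref{prop:ramsey}, and set $K=16\lceil R\rceil$. Since $\log(1/\theta)\leq(\log(1/\beta))^4$, we have $\log K\leq(\log(1/\beta))^{5^{q+1}}$. Next, choose $\eta\leq1/R$ small enough for Lemma \ref{lem:embed}, and take $\ell_0$ from Lemma \ref{lem:regularity}. Note that $\Delta$ and $K$ were fixed before $\eta$ and $\ell_0$.

Consider all $\ell\leq\ell_0$ and all partial $q$-colorings $\chi$ of $[\ell]\times[\ell]$ with at most $\ell^2/R$ uncolored pairs. For each of these finitely many colorings, fix a distribution $\pi_\chi$ as in Proposition \ref{prop:ramsey}. Let $\pi$ be the product of all the $\pi_\chi$. It is a distribution on $\mathbf X\times\mathbf Y$, where the elements of $\mathbf X$ and $\mathbf Y$ are vectors with one coordinate for each $\chi$. By Proposition \ref{prop:product}, $\pi$ is $\theta$-mixing.

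\emph{Constructing $F$.} All probabilities under $\pi$ are rational. For large $m$, choose a multiple $m'$ of their common denominator with $3m/2\leq m'\leq2m$. Take sets $U_0,V_0$ of size $m'$. Label their vertices with elements of $\mathbf X$ and $\mathbf Y$, respectively, so that the labels are distributed exactly according to the marginals of $\pi$.

Generate a random edge by sampling a pair of labels from $\pi$, and then choosing independent uniformly random vertices of $U_0$ and $V_0$ with these labels. Let $S\subseteq U_0$ and $T\subseteq V_0$ have size at least $\delta m'$. Let $f$ and $g$ record the fraction of each label class lying in $S$ and in $T$. By \eqref{eq:noholes}, the random edge joins $S$ to $T$ with probability $\E[fg]\geq\delta^4/2$.

Take $\lceil3\delta^{-4}m'\rceil\leq4\delta^{-4}m'$ independent random edges. The probability that some such pair $S,T$ receives no edge is at most $4^{m'}e^{-3m'/2}<1$. Fix an outcome in which every such pair receives an edge, and discard repeated edges. At most $\delta m'$ vertices on each side have degree greater than $\Delta$; delete all edges at these vertices. The resulting graph $F_0$ has maximum degree at most $\Delta$ and no $2\delta$-hole.

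Every union $Z$ of components of $F_0$ contains either less than a $2\delta$ fraction or more than a $1-2\delta$ fraction of $U_0$. Otherwise, both $V_0\cap Z$ and $V_0\setminus Z$ would have size less than $2\delta m'$. As $\delta\leq1/16$, adding components one at a time shows that a single component $F$ contains more than a $1-2\delta$ fraction of $U_0$. Since there is no $2\delta$-hole, it also contains more than a $1-2\delta$ fraction of $V_0$. So the parts of $F$ have size at least $7m'/8\geq m$. A $\beta$-hole in $F$ would be a $2\delta$-hole in $F_0$, so $F$ satisfies (a).

\emph{Embedding $F$.} Given a $q$-coloring of $K_{Km,Km}$, apply Lemma \ref{lem:regularity}. Whenever $(X_i,Y_j)$ is $\eta$-regular in every color, let $\chi(i,j)$ be a color of density at least $1/q$ in this pair. As $\eta\leq1/R$, the partial coloring $\chi$ is one of those considered above.

For a vertex $z$ of $F$, let $h(z)\in[\ell]$ be the coordinate of its label indexed by $\chi$. Every edge of $F$ is mapped by $h$ into the support of $\pi_\chi$, which is monochromatic. By the bound on the marginals of $\pi_\chi$, the number of times that $h$ takes any one value on a part of $F$ is at most
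\[
 \frac{Rm'}{\ell}\leq\frac{Km}{8\ell}\leq\frac s4.
\]
Also $s>\log\ell$, as $m$ is large. Lemma \ref{lem:embed} now gives a monochromatic copy of $F$, proving (b).
\end{proof}

\section{Upper bounds}\label{sec:upper}

The \emph{degeneracy} of a graph is the least $d$ for which its vertices can be ordered so that each has at most $d$ earlier neighbors. We use two facts from \cite[Lemma 3.4 and Proposition 3.1]{W}: if $H=G-v$ has degeneracy $d\geq1$, then
\begin{equation}\label{eq:known}
 2^{d/2}\leq r(G)\leq4d\cdot r(H).
\end{equation}
The proof below starts with the reduction to an unbalanced coloring used in \cite{CFS,W}. It then applies two-sided dependent random choice, in the manner of Kostochka and Sudakov \cite{KoS}.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $d$ be the degeneracy of $H$, and put $L=r(G)/r(H)$ and $\lambda=\log r(G)$. We may assume that $L\geq9$. Take a red/blue coloring of $K_{r(G)-1}$ with no monochromatic $G$. Without loss of generality, some vertex has a red neighborhood $S$ of size $M\geq r(G)/3$. The red graph $\Gamma$ on $S$ contains no copy of $H$. The blue neighborhood in $S$ of any vertex contains no copy of $H$ in either color, so it has fewer than $r(H)$ vertices. Hence $\Gamma$ has minimum degree at least $(1-\varepsilon)M$, where $\varepsilon=3/L$.

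For a tuple $T$ of vertices, with repetitions allowed, let $N(T)$ be its common neighborhood in $\Gamma$. Let $t=\lceil\lambda\sqrt L\rceil$. By two applications of convexity, there are at least $(1-\varepsilon)^{t^2}M^{2t}$ pairs of $t$-tuples $(T_1,T_2)$ with $T_1\subseteq N(T_2)$. Call such a pair \emph{bad} if, for some $i\in\{1,2\}$, some $d$-tuple $Z\subseteq N(T_i)$ has fewer than $n$ common neighbors in $N(T_{3-i})$. In that case $T_i\subseteq N(Z)\cap N(T_{3-i})$. Choosing first $i$, then $T_{3-i}$ and $Z$, and then $T_i$, we see that there are at most $2M^{t+d}n^t$ bad pairs.

If some pair were not bad, we could embed $H$ greedily in a degeneracy order, with its parts in $N(T_1)$ and $N(T_2)$. So $(1-\varepsilon)^{t^2}M^{2t}\leq2M^{t+d}n^t$. Using $d\leq2\lambda$ from \eqref{eq:known}, and $\log M\leq\lambda$, we get
\[
 \log\frac Mn\leq\frac{1+d\log M}t+2\varepsilon t\leq\frac{15\lambda}{\sqrt L}.
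\]
Since $r(G)/n\geq L\geq9$, we have $M/n\geq\sqrt{r(G)/n}$. Therefore $\log(r(G)/n)\leq30\lambda/\sqrt L$.

If $r(G)\geq n^{1+\delta}$, then $\log(r(G)/n)\geq\delta\lambda/2$, and so $L\leq3600\,\delta^{-2}$. In particular, $L\leq3600$ if $r(G)\geq n^2$. If $r(G)<n^2$, then \eqref{eq:known} gives $L\leq4d\leq16\log n$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

In the proof of Theorem \ref{thm:main} we can take $L=k^{1-o(1)}$, and $H$ has maximum degree $\Delta=O(k^5)$. Thus $r(G)/r(H)\geq\Delta^{1/5-o(1)}$, so the factor $4d$ in \eqref{eq:known} is best possible up to the exponent of $d$, even for bipartite graphs. As a function of $n$, however, our ratio grows extremely slowly, because $F$ is built from all possible reduced colorings. This leaves a large gap below the bound $O(\log n)$ of Proposition \ref{prop:upper}.

\begin{qn}
Is there a $c>0$ such that $r(G)\geq(\log n)^c\,r(G-v)$ for some bipartite graphs $G$ of arbitrarily large order $n$?
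\end{qn}

The same issue arises in Theorem \ref{thm:density}.

\begin{qn}
Does every bipartite graph $H$ satisfy $\tau(H;1/2)\leq r(H)^{1+o(1)}$, where the $o(1)$ term tends to zero as $r(H)\to\infty$?
\end{qn}

Some restriction on the number of colors in Theorem \ref{thm:density} is necessary. Given an $H$-free graph of density at least $1/2$ on $N$ vertices, $\lceil2\log N\rceil$ random copies of it cover $K_N$ with positive probability. Hence $r(H;q)\geq\tau(H;1/2)$ once $q\geq2\log\tau(H;1/2)$.

Finally, we have not tried to optimize the exponent $C$ in Theorem \ref{thm:expander}. It would be interesting to know whether, for fixed $q$, the constant $K$ can be taken polynomial in $1/\beta$.

\end{document}
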